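\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Threshold dynamics for the Hartree equation]
{Threshold dynamics for the focusing, energy-critical Hartree equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Wu and Xu classified the radial solutions of the focusing energy-critical Hartree equation whose energy equals that of the ground state. We give a short proof of their result in all dimensions $d\ge5$, with no spectral assumption. The special solutions $W^\pm$ are obtained as weak limits, and their uniqueness follows from the virial identity applied to a difference of two solutions. We use no eigenfunctions of the linearized flow, no expansions of $W^\pm$ and no modulation equations.
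\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Hartree equation
\begin{equation}\label{har}
i\partial_tu+\Delta u+\big(|x|^{-4}*|u|^2\big)u=0,\qquad (t,x)\in\R\times\R^d,\quad d\ge5,
\end{equation}
a mean-field model for bosons with an attractive interaction. For radial solutions, its \emph{symmetries} are generated by
\begin{enumerate}
\item[(a)] the scalings $u\mapsto\lambda^{-\frac{d-2}2}u(\lambda^{-2}t,\lambda^{-1}x)$, $\lambda>0$;
\item[(b)] the time translations and the phase rotations $u\mapsto e^{i\theta}u$;
\item[(c)] the time reversal $u\mapsto\overline{u(-t,x)}$.
\end{enumerate}
Each $u_0\in\dot H^1(\R^d)$ generates a unique solution, with maximal lifespan $I=(-T_-,T_+)$ \cite{Caz,MXZ08}. The energy
\[
E(u)=\frac12\int|\nabla u|^2\,dx-\frac14\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dx\,dy
\]
is constant in time and unchanged by scaling.

With the opposite sign of the nonlinearity, all solutions scatter \cite{MXZ07,MXZ11}. For \eqref{har} the first obstruction is the ground state
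\[
W(x)=c_d\,(1+|x|^2)^{-\frac{d-2}2},
\]
where $c_d>0$ is chosen so that $W$ is a stationary solution. Below its energy, the method of Kenig and Merle \cite{KM} gives the following result. We write $Z(J)=L^6\big(J;L^{\frac{6d}{3d-8}}(\R^d)\big)$.

\begin{theorem}[\cite{LMZ,MXZ09}]\label{below}
If $u_0\in\dot H^1$ is radial, $E(u_0)<E(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$, then $I=\R$ and $\|u\|_{Z(\R)}<\infty$.
\end{theorem}

Our purpose is to reprove the two theorems of Miao, Wu and Xu \cite{MWX} on the level $E=E(W)$. The first produces two special solutions.

\begin{theorem}\label{special}
Equation \eqref{har} has radial solutions $W^+$ and $W^-$ with these properties.
\begin{enumerate}
\item[\rm(a)] Both have energy $E(W)$, exist for all $t\ge0$, and tend to $W$ in $\dot H^1$ as $t\to+\infty$.
\item[\rm(b)] $\|\nabla W^-(0)\|_2<\|\nabla W\|_2$, and $W^-$ is global and scatters as $t\to-\infty$.
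\item[\rm(c)] $\|\nabla W^+(0)\|_2>\|\nabla W\|_2$, and $T_-(W^+)<\infty$.
\end{enumerate}
\end{theorem}

The second says that $W$ and $W^\pm$ are the only exceptions to scattering and blowup.

\begin{theorem}\label{class}
Let $u$ be the maximal solution with radial data $u_0\in\dot H^1$, where $E(u_0)=E(W)$.
\begin{enumerate}
\item[\rm(a)] When $\|\nabla u_0\|_2<\|\nabla W\|_2$, we have $I=\R$, and $\|u\|_{Z(\R)}<\infty$ unless $u=W^-$ up to symmetries.
\item[\rm(b)] When $\|\nabla u_0\|_2=\|\nabla W\|_2$, we have $u=W$ up to symmetries.
\item[\rm(c)] When $\|\nabla u_0\|_2>\|\nabla W\|_2$ and $u_0\in L^2$, the interval $I$ is bounded unless $u=W^+$ up to symmetries.
\end{enumerate}
\end{theorem}

Results of this type originate with Duyckaerts and Merle \cite{DM}, who treated the energy-critical NLS; see \cite{CFR,DR,LZ} for other dimensions and powers. Their method finds the real eigenvalues $\pm e_0$ of the linearized flow and constructs $W^\pm$ from expansions in powers of $e^{-e_0t}$. It controls solutions near $W$ by modulation equations, and proves uniqueness by improving the decay rate repeatedly. The paper \cite{MWX} carries this out for \eqref{har}. As explained in \cite{LLTX2}, it is conditional on the nondegeneracy of $W$. Li, Liu, Tang and Xu \cite{LLTX1,LLTX2} proved the nondegeneracy by the Funk--Hecke formula and Moser iteration, and then ran the same method for more general Hartree equations. The recent extensions \cite{CW,MMYZZ} for NLS also rely on the special solutions of \cite{DM}.

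Let $\delta=\big|\|\nabla u\|_2^2-\|\nabla W\|_2^2\big|$. The present proof differs from the earlier ones in five places.
\begin{enumerate}
\item The Hartree energy lies above a local functional and touches it at $W$. Comparing Hessians gives coercivity, and hence radial nondegeneracy, in a few lines.
\item Near $W$ we have $\|\partial_tu\|_{\dot H^{-1}}\lesssim\delta$. This bound replaces the modulation equations.
\item To construct $W^\pm$, we flow data close to $W$ backward until they leave a fixed neighborhood, and take a weak limit of the exit points.
\item For a compact subcritical solution, one comparison of the virial with the local mass bounds the scale and gives $\int\delta\,dt<\infty$. No convergence in the mean is needed.
\item Uniqueness follows from a single virial estimate for the difference of two solutions.
\end{enumerate}
The convergence to $W$ that we obtain is exponential. We do not identify its rate, which is not part of either theorem.

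Several ideas are borrowed. From \cite{DM} come the quantity $\delta$, the virial bounds in terms of $\delta$, the concavity argument of Section~\ref{S:sup}, the use of local mass to show $W^+\in L^2$, and the almost conservation of the linearized energy. The exterior virial estimate is of the type in \cite{OT}. Lemma~\ref{banica} is Banica's argument \cite{Ban}, used at the threshold in \cite{DR}. Lemma~\ref{compact} is the argument of \cite{KM,MXZ09}. Constructions by backward flow and compactness go back to Merle \cite{Mer}, and Combet \cite{Com} used one, together with eigenfunctions, for the special solutions of gKdV. Limits of exit points appear in \cite{CW,MMYZZ}, where they are compared with the already known $W^\pm$.

We quote Theorem~\ref{below}, the local theory with the virial identity, three classical facts stated in Section~\ref{S:gs}, and the linear profile decomposition stated in Section~\ref{S:cpt}. No result of \cite{MWX,LLTX1,LLTX2} is used.

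Section~\ref{S:pre} collects the variational and virial estimates. Section~\ref{S:near} describes solutions that stay near the ground states, and Section~\ref{S:ex} constructs $W^\pm$. Sections~\ref{S:sup} and~\ref{S:sub} treat the two sides of the threshold and finish the proof of Theorem~\ref{special}. Section~\ref{S:uni} proves uniqueness and Theorem~\ref{class}. The coercivity is proved in Appendix~\ref{S:app}.

\section{Preliminaries}\label{S:pre}

From here on all functions are radial. We view $\HH=\dot H^1_{\rm rad}(\R^d;\mathbb C)$ as a real Hilbert space, with $(f,g)=\re\int\nabla f\cdot\nabla\bar g$ and $\|f\|=\|\nabla f\|_2$. Its pairing with $\dot H^{-1}$ is $\langle f,g\rangle=\re\int f\bar g$. Put
\[
f_\lambda=\lambda^{-\frac{d-2}2}f(\cdot/\lambda),\qquad \Phi_f=|x|^{-4}*|f|^2,\qquad N(f)=\Phi_ff,\qquad P(f)=\int\Phi_f|f|^2 .
\]
Then $E(f)=\frac12\|f\|^2-\frac14P(f)$ is a polynomial on $\HH$, and \eqref{har} reads $i\partial_tu=E'(u)$.

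\subsection{The Cauchy problem}
Let $Y=\dot W^{1,\frac{6d}{3d-4}}\subset L^{\frac{6d}{3d-10}}$, and let $X(J)=L^3(J;Y)$, a Strichartz space. We have $N(f)=\mathcal T(f,f,f)$, where $\mathcal T(f,g,h)=(|x|^{-4}*\re(f\bar g))h$. The H\"older, Sobolev and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{tri}
\|\mathcal T(f,g,h)\|\lesssim\|f\|_Y\|g\|_Y\|h\|_Y,\qquad
\|\mathcal T(f,g,h)\|_{\dot H^{-1}}\lesssim\|f\|\,\|g\|\,\|h\|.
\end{equation}
Solutions are continuous in $\HH$, lie locally in $Z$, and satisfy Duhamel's formula. We use the following parts of the local theory \cite{Caz,MXZ08,MXZ09}. A solution lies in $Z(J)$ if and only if it lies in $X(J)$. If it lies in $X([0,T_+))$, then $T_+=\infty$ and it scatters forward. If the free evolution of the data is small in $X(J)$, then the solution exists on $J$ and has comparable norm there. Every free wave is the asymptotic state of a solution defined near $+\infty$, and of one defined near $-\infty$. The mass $\|u\|_2^2$ is conserved if it is finite at one time.

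\begin{lemma}\label{stab}
Let $U\in C(J;\HH)$ satisfy $i\partial_tU+\Delta U+N(U)=e$ and $\|U\|_{X(J)}\le B$, and let $t_0\in J$. If $\eps=\|u(t_0)-U(t_0)\|+\|e\|_{L^1(J;\HH)}$ is small depending on $B$, then the solution $u$ exists on $J$ and
\[
\|u-U\|_{L^\infty(J;\HH)\cap X(J)}\le C(B)\,\eps .
\]
\end{lemma}

\begin{proof}
Split $J$ into $O_B(1)$ intervals on which $\|U\|_X\le\gamma$, with $\gamma$ small. On such an interval, starting from a time $t'$, the Strichartz estimate and \eqref{tri} bound $w=u-U$ by
\[
\|w\|_{L^\infty\HH\cap X}\lesssim\|w(t')\|+\eps+(\gamma^2+\|w\|_X^2)\|w\|_X .
\]
Absorb the last term by a continuity argument, and iterate over the intervals.
\end{proof}

\subsection{Properties of the ground state}\label{S:gs}
Let $p=\frac{2d}{d-2}$ and $G=\|W\|^2=P(W)$, so that $E(W)=G/4$. Let $\widetilde W=\frac{d-2}2W+x\cdot\nabla W$. Note that $W\in L^2\cap Y$ and $\Phi_W=-\Delta W/W=d(d-2)(1+|x|^2)^{-2}$. We need three classical facts.

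\begin{enumerate}
\item[(G1)] The function $W^2$ is extremal for the Hardy--Littlewood--Sobolev inequality \cite{Lieb}, and $W$ is extremal for the Sobolev inequality \cite{Aub,Tal}. Thus
\begin{equation}\label{sharp}
P(f)\le G\,\|f\|_p^4/\|W\|_p^4\le\|f\|^4/G .
\end{equation}
\item[(G2)] If $g_n\ge0$, $\|g_n\|\to\|W\|$ and $\|g_n\|_p\to\|W\|_p$, then a subsequence of $g_n$ converges to $W$ in $\HH$ after rescaling \cite{Lions}. No translations are needed for radial functions.
\item[(G3)] The problem $-\Delta g=\mu\,\Phi_Wg$, for real $g\in\HH$, has discrete spectrum. Its first two eigenvalues $1$ and $p-1$ are simple, with eigenfunctions $W$ and $\widetilde W$ \cite[Appendix]{BE}.
\end{enumerate}

The set $\MM=\{e^{i\theta}W_\lambda\}$ consists of stationary solutions. Its tangent space at $W$ is spanned by $iW$ and $\widetilde W$. Let $\Pi$ be the orthogonal projection of $\HH$ onto this space, and set
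\[
L=E''(W)=-\Delta-N'(W),\qquad |h|_*=|(h,W)|+\|\Pi h\|.
\]
Since $\Delta W$ and $\Delta\widetilde W$ belong to $\HH$, we have both
\begin{equation}\label{star}
|h|_*\lesssim\|h\|\qquad\text{and}\qquad|h|_*\lesssim\|h\|_{\dot H^{-1}} .
\end{equation}
The following estimate is proved in Appendix~\ref{S:app}.

\begin{proposition}\label{coer}
For all $h\in\HH$, \ $\|h-\Pi h\|^2\lesssim|\langle Lh,h\rangle|+(h,W)^2$.
\end{proposition}

For $f\ne0$, define the \emph{scale} $\lambda(f)>0$ by $\int e^{-|x|^2/\lambda(f)^2}|\nabla f|^2=\frac12\|f\|^2$. It is continuous in $f$, and $\lambda(e^{i\theta}f_\mu)=\mu\lambda(f)$.

We now fix a small $\eta>0$, depending only on $d$, with three properties. First, $\lambda(f)\approx1$ when $\|f-W\|\le2\eta$; in particular this ball meets $\MM$ in a compact set. Second, Lemma~\ref{stab} with $U=W$ and $|J|=1$ applies to data in this ball. Third, if $f$ and $g$ are within $\eta$ of $W$ and $E(f)=E(g)$, then
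\begin{equation}\label{taylor}
\|f-g\|^2\lesssim|\langle E'(g),f-g\rangle|+|f-g|_*^2 .
\end{equation}
To obtain \eqref{taylor}, put $h=f-g$, expand $0=\langle E'(g),h\rangle+\frac12\langle Lh,h\rangle+O(\eta\|h\|^2)$, and apply Proposition~\ref{coer}.

\subsection{The gradient variant}
Let $\EE=\{f\in\HH:E(f)=E(W)\}$, $K(f)=\|f\|^2-P(f)$ and $\delta(f)=|K(f)|$. On $\EE$,
\begin{equation}\label{onE}
\|f\|^2=G-K(f),\qquad P(f)=G-2K(f).
\end{equation}
So $\delta$ agrees on $\EE$ with the quantity in the introduction.

\begin{lemma}\label{near}
There is $\delta_1>0$ such that each $f\in\EE$ with $\delta(f)\le\delta_1$ has a nearest point $Q\in\MM$, and
\[
\|f-Q\|+\|E'(f)\|_{\dot H^{-1}}\lesssim\delta(f).
\]
\end{lemma}

\begin{proof}
Let $f_n\in\EE$ and $\delta(f_n)\to0$. Then $P(f_n)\to G$ and $\||f_n|\|^2\le\|f_n\|^2\to G$. By \eqref{sharp} and (G2), after rescaling and extraction, $|f_n|\to W$ in $L^p$, and $f_n\to f$ weakly and almost everywhere. Thus $f=\zeta W$ with $|\zeta|=1$, and $G+\int W^2|\nabla\zeta|^2=\|f\|^2\le G$. Hence $\zeta$ is constant and the convergence is strong.

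It follows that $\dist(f,\MM)$ is as small as we wish when $\delta_1$ is small. By the choice of $\eta$ it is then attained, and by symmetry we may assume $Q=W$. Then $h=f-W$ satisfies $\Pi h=0$. From \eqref{taylor} with $g=W$ and from \eqref{onE},
\[
\|h\|\lesssim|(h,W)|\le\tfrac12\big(\delta(f)+\|h\|^2\big).
\]
So $\|h\|\lesssim\delta(f)$. Finally, $E'$ is Lipschitz on bounded sets and $E'(W)=0$.
\end{proof}

A \emph{threshold solution} is a solution with values in $\EE$. We write $\delta(t)=\delta(u(t))$ and $\lambda(t)=\lambda(u(t))$. If $\delta$ vanishes at one time, then $u$ is a stationary element of $\MM$ by Lemma~\ref{near}. This proves Theorem~\ref{class}(b). Otherwise $K(u(t))$ has a fixed sign. We call $u$ \emph{subcritical} if $K>0$ and \emph{supercritical} if $K<0$.

\begin{lemma}\label{banica}
If $f\in\EE$ and $\phi\in C_c^\infty$ is real, then
\[
\Big|\im\int\bar f\,\nabla\phi\cdot\nabla f\Big|\le\frac{\|f\nabla\phi\|_2}{\|f\|}\,\delta(f).
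\]
\end{lemma}

\begin{proof}
By \eqref{sharp}, the quadratic polynomial $\tau\mapsto\|e^{i\tau\phi}f\|^2-\sqrt{GP(f)}$ is nonnegative. Its discriminant shows that the square of the left side is at most $\|f\nabla\phi\|_2^2\big(\|f\|^2-\sqrt{GP(f)}\big)$. By \eqref{onE}, $\|f\|^4-GP(f)=\delta(f)^2$, so the last factor is at most $\delta(f)^2/\|f\|^2$.
\end{proof}

\subsection{Monotonicity formula}
Fix a radial $a\in C_c^\infty$ with $a\ge0$, $a=|x|^2/2$ for $|x|\le1$, and second radial derivative $a''\le1$. Put $a_R=R^2a(\cdot/R)$ and
\begin{gather*}
M_R(f)=\frac12\im\int\bar f\,\nabla a_R\cdot\nabla f,\qquad
k_R(x,y)=\frac{(\nabla a_R(x)-\nabla a_R(y))\cdot(x-y)}{|x-y|^2},\\
A_R(f)=\int(a_R''-1)|\nabla f|^2-\frac14\int\Delta^2a_R\,|f|^2-\iint(k_R-1)\frac{|f(x)|^2|f(y)|^2}{|x-y|^4}.
\end{gather*}
The localized virial identities \cite{LMZ,MXZ09} state that
\begin{equation}\label{virial}
\frac d{dt}\int a_R|u|^2=4M_R(u),\qquad\frac d{dt}M_R(u)=K(u)+A_R(u).
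\end{equation}
We have $A_R(f_\mu)=A_{R/\mu}(f)$. The functional $M_R$ vanishes on $\MM$, and by \eqref{virial} so does $A_R$. Since $|\nabla a_R|\lesssim R^2/|x|$, Lemma~\ref{banica} and Hardy's inequality give
\begin{equation}\label{Mbound}
|M_R(f)|\lesssim R^2\delta(f),\qquad f\in\EE .
\end{equation}

\begin{lemma}\label{rem}
As $R\to\infty$, we have $A_R\to0$ uniformly on compact subsets of $\HH$, and $\|A_R'(W)\|\to0$. There are $\delta_2,C_0>0$ such that
\begin{equation}\label{half}
|A_R(f)|\le\tfrac12\delta(f)\qquad\text{if }f\in\EE,\quad\delta(f)\le\delta_2,\quad R\ge C_0\lambda(f).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients $a_R''-1$, $|x|^2\Delta^2a_R$ and $k_R-1$ are bounded uniformly in $R$, and vanish when $|x|,|y|\le R$. By the Hardy and Hardy--Littlewood--Sobolev inequalities, $A_R$ and $A_R'$ are Lipschitz on bounded sets, uniformly in $R$. Dominated convergence gives $A_R\to0$ pointwise, hence uniformly on compact sets. It also gives
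\[
\|A_R'(W)\|\lesssim\Big\||\nabla W|+\frac W{|x|}\Big\|_{L^2(|x|>R)}
+\Big\|W(x)\int\frac{|k_R(x,y)-1|\,W(y)^2}{|x-y|^4}\,dy\Big\|_{\frac{2d}{d+2}}\longrightarrow0 .
\]
For \eqref{half}, we may assume by symmetry and Lemma~\ref{near} that $f=W+h$ with $\|h\|\lesssim\delta(f)$. Then $\lambda(f)\approx1$ and $|A_R(f)|\le(\|A_R'(W)\|+C\|h\|)\|h\|$.
\end{proof}

\section{Motion near the ground states}\label{S:near}

\subsection{Trapped solutions}
The next estimate takes the place of modulation theory.

\begin{proposition}\label{trap}
There is $\delta_0>0$ with the following property. Let $u$ be a threshold solution with $\delta\le\delta_0$ on an interval $J$. Let $s\in J$, and let $Q\in\MM$ be nearest to $u(s)$. Then for all $t\in J$ we have $\|u(t)-Q\|\le\eta$ and
\begin{equation}\label{chain}
\delta(t)\lesssim\|u(t)-Q\|\lesssim\delta(s)+\lambda(s)^{-2}\Big|\int_s^t\delta\Big|\lesssim\delta(s)+\delta(t).
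\end{equation}
\end{proposition}

\begin{proof}
Take $\delta_0\le\min(\delta_1,\delta_2)$, and assume by symmetry that $Q=W$. Then $h=u-W$ satisfies $\|h(s)\|\lesssim\delta(s)$. Suppose that $\|h\|\le\eta$ between $s$ and $t$. There $\lambda\approx1$, so \eqref{half} holds with a fixed $R$. As $K$ has a fixed sign, \eqref{virial} and \eqref{Mbound} give
\[
\Big|\int_s^t\delta\Big|\le2\,|M_R(u(t))-M_R(u(s))|\lesssim\delta(s)+\delta(t).
\]
By Lemma~\ref{near}, $\|\partial_tu\|_{\dot H^{-1}}\lesssim\delta$. Hence \eqref{taylor} with $g=W$ and \eqref{star} yield
\[
\|h(t)\|\lesssim|h(t)|_*\lesssim\|h(s)\|+\|u(t)-u(s)\|_{\dot H^{-1}}\lesssim\delta(s)+\Big|\int_s^t\delta\Big|.
\]
Also $\delta(t)\lesssim\|h(t)\|$ by \eqref{onE}. This proves \eqref{chain}, with constants independent of $\delta_0$. In particular $\|h(t)\|\le C\delta_0\le\eta/2$ if $\delta_0$ is small. By continuity, the assumption $\|h\|\le\eta$ holds on all of $J$.
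\end{proof}

We call a threshold solution \emph{trapped} if $\delta(t)\le\delta_0$ for all $t$ near $T_+$.

\begin{corollary}\label{expo}
If $u$ is trapped, then $T_+=\infty$, and there are $Q\in\MM$ and $c,C>0$ such that $\|u(t)-Q\|\le Ce^{-ct}$ for $t\ge0$.
\end{corollary}

\begin{proof}
By symmetry, assume that $\delta\le\delta_0$ on $[0,T_+)$ and that $W$ is nearest to $u(0)$. Then $\|u(t)-W\|\le\eta$ on $[0,T_+)$. So $u$ exists on each $[t,t+1]$, and $T_+=\infty$. By \eqref{chain}, $y(t)=\int_t^\infty\delta$ is finite. Choose $s_n\to\infty$ with $\delta(s_n)\to0$. The points of $\MM$ nearest to $u(s_n)$ lie within $2\eta$ of $W$, so a subsequence of them converges to some $Q\in\MM$. Letting $s=s_n\to\infty$ in \eqref{chain}, we get
\[
\|u(t)-Q\|\lesssim y(t)\lesssim\delta(t)=-y'(t).
\]
Thus $y$ decays exponentially, and so does $\|u(t)-Q\|$.
\end{proof}

\subsection{The local mass}
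Fix a radially nonincreasing $\chi\in C_c^\infty$ with $\chi=1$ for $|x|\le1$. Let $m_\ell(f)=\int\chi(x/\ell)|f|^2$. For a threshold solution, Lemma~\ref{banica} and Hardy's inequality give, uniformly in $\ell$,
\begin{equation}\label{flux}
\Big|\frac d{dt}m_\ell(u)\Big|\lesssim\frac{\|u/|x|\|_{L^2(|x|\ge\ell)}}{\|u\|}\,\delta(t)\lesssim\delta(t).
\end{equation}

\begin{lemma}\label{mass}
Let $u$ be a threshold solution with $\int_0^{T_+}\delta<\infty$.
\begin{enumerate}
\item[\rm(a)] If $s_n\to T_+$ and $u(s_n)\wto f$ in $\HH$ with $f\in L^2$, then $\|u(t)\|_2=\|f\|_2$ for all $t$. In particular $f\ne0$.
\item[\rm(b)] If $T_+=\infty$, then $u$ is trapped.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Rellich's theorem and \eqref{flux}, $|m_\ell(u(t))-m_\ell(f)|\lesssim\int_t^{T_+}\delta$. Letting $\ell\to\infty$ shows that $u(t)\in L^2$. Then let $t\to T_+$ and use conservation of mass.

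(b) Choose $s_n\to\infty$ with $\delta(s_n)\to0$, so that $\dist(u(s_n),\MM)\to0$. If $\lambda(s_n)\to0$ along a subsequence, then $u(s_n)\wto0$ along it, which (a) forbids. So $\inf_n\lambda(s_n)>0$. Take $n$ large. Whenever $\delta\le\delta_0$ on $[s_n,t]$, \eqref{chain} gives
\[
\delta(t)\le C\Big(\delta(s_n)+\lambda(s_n)^{-2}\int_{s_n}^\infty\delta\Big)\le\frac{\delta_0}2 .
\]
By continuity, $\delta\le\delta_0$ on $[s_n,\infty)$.
\end{proof}

\section{Existence of special solutions}\label{S:ex}

\begin{proposition}\label{exist}
There exist a subcritical trapped solution and a supercritical trapped solution.
\end{proposition}

\begin{proof}
\textbf{Step 1: Exit points.} Let $\phi\in C_c^\infty$ be real and nonzero, and let $g_n=e^{i\phi/n}W$. Then $P(g_n)=G$ and $\|g_n\|^2=\kappa_nG$, where $\kappa_n\downarrow1$. The function $\tau g_n$ lies in $\EE$ when $\tau^2=\kappa_n\pm\sqrt{\kappa_n^2-1}$, and then $K(\tau g_n)=G\tau^2(\kappa_n-\tau^2)$. So there are $f_n\in\EE$ with $f_n\to W$ and with $K(f_n)$ of either prescribed sign. Fix that sign, and discard finitely many $n$ so that $\delta(f_n)<\delta_0$.

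Solve \eqref{har} backward from $f_n$. If for some $n$ we have $\delta\le\delta_0$ on the whole backward lifespan, time reversal gives the required solution. Otherwise, stop when $\delta$ first reaches $\delta_0$. After applying symmetries, we obtain threshold solutions $u_n$ on $[0,T_n]$ with the prescribed sign of $K$, such that $W$ is nearest to $u_n(0)$ and $\delta^{(n)}(t)=\delta(u_n(t))$ satisfies
\[
\delta^{(n)}(0)=\delta_0,\qquad\delta^{(n)}\le\delta_0\ \text{ on }[0,T_n],\qquad\delta^{(n)}(T_n)\to0 .
\]
Proposition~\ref{trap} with $s=0$ gives
\begin{equation}\label{unif}
\|u_n(t)-W\|\le\eta\ \text{ on }[0,T_n],\qquad\int_0^{T_n}\delta^{(n)}\lesssim1 .
\end{equation}
With $s=T_n$ it gives $\delta^{(n)}(t)\lesssim\delta^{(n)}(T_n)+\int_t^{T_n}\delta^{(n)}$. By Gronwall's inequality, $\delta_0\lesssim e^{CT_n}\delta^{(n)}(T_n)$. Hence $T_n\to\infty$.

\textbf{Step 2: The weak limit.} The $u_n$ are bounded in $\HH$ and the $\partial_tu_n$ are bounded in $\dot H^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence, $u_n(t)\wto v(t)$ in $\HH$ for every $t\ge0$. Then $u_n(t)\to v(t)$ in $L^2_{\rm loc}$ and $\Phi_{u_n(t)}\wto\Phi_{v(t)}$ in $L^{d/2}$. So $N(u_n(t))\wto N(v(t))$ in $\dot H^{-1}$, and $v$ satisfies Duhamel's formula. By \eqref{unif} and Lemma~\ref{stab}, the $u_n$ are bounded in $X([0,T])$ for each $T$. Thus $v\in X([0,T])$, and $N(v)\in L^1([0,T];\HH)$ by \eqref{tri}. Therefore $v$ is a solution on $[0,\infty)$, and it conserves energy.

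\textbf{Step 3: No energy is lost.} The points of $\MM$ nearest to $u_n(t)$ lie in a compact set. Hence Lemma~\ref{near} gives $\dist(v(t),\MM)\lesssim\liminf_n\delta^{(n)}(t)$. By \eqref{unif} and Fatou's lemma, $\dist(v(t),\MM)$ is integrable on $[0,\infty)$. It therefore tends to zero along a sequence, and $E(v)=E(W)$.

Now apply \eqref{taylor} with $f=u_n(t)$ and $g=v(t)$. Its right side tends to zero by weak convergence, so $u_n(t)\to v(t)$ strongly. Consequently $\delta(v(t))\le\delta_0$ for all $t\ge0$, $\delta(v(0))=\delta_0$, and $K(v(0))$ has the prescribed sign.
\end{proof}

By Corollary~\ref{expo} and symmetry, we may take both solutions to converge to $W$. We call the subcritical one $W^-$ and the supercritical one $W^+$. They satisfy Theorem~\ref{special}(a), and \eqref{onE} gives the gradient inequalities in (b) and (c). Since $W\in L^2$, Lemma~\ref{mass}(a) shows that $W^\pm(t)\in L^2$.

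\section{Convergence to $W$ in the supercritical case}\label{S:sup}

\begin{proposition}\label{sup}
Let $u$ be a supercritical threshold solution with $u_0\in L^2$ and $T_+=\infty$. Then $u$ is trapped and $T_-<\infty$.
\end{proposition}

\begin{proof}
We claim that there is $C_1$ such that
\begin{equation}\label{ext}
A_R(f)\le\tfrac12\delta(f)\qquad\text{if }f\in\EE,\quad R\ge C_1\|f\|_2 .
\end{equation}
First let $\delta(f)\le\delta_3$, where $\delta_3\le\delta_2$ is small. By symmetry we may assume that $f$ is close to $W$. Then $\|f\|_2\ge\|f\|_{L^2(|x|\le1)}\gtrsim1\approx\lambda(f)$, and \eqref{half} applies.

Next let $\delta(f)\ge\delta_3$. The radial bound $|f(x)|^2\lesssim|x|^{2-d}\|f\|^2$ and the identity $|x|^{-4}*|x|^{2-d}=C|x|^{-2}$ give $\Phi_f\lesssim|x|^{-2}\|f\|^2$. Since $a_R''\le1$,
\[
A_R(f)\le CR^{-2}\|f\|_2^2+C\int_{|x|\ge R}\Phi_f|f|^2\le CC_1^{-2}\big(1+G+\delta(f)\big).
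\]
This proves \eqref{ext} for large $C_1$.

Take $R=C_1\|u_0\|_2$ and $V(t)=\int a_R|u(t)|^2\ge0$. By \eqref{virial} and \eqref{ext}, $V''\le-2\delta<0$ on $I$. A nonnegative function cannot be strictly concave on all of $\R$, so $T_-<\infty$. Since $T_+=\infty$, we also have $V'\ge0$, and hence $2\int_0^\infty\delta\le V'(0)$. By Lemma~\ref{mass}(b), $u$ is trapped.
\end{proof}

Applied to $W^+$, this completes the proof of Theorem~\ref{special}(c).

\section{Convergence to $W$ in the subcritical case}\label{S:sub}

\begin{proposition}\label{sub}
Let $u$ be a subcritical threshold solution with $\|u\|_{X([0,T_+))}=\infty$. Then $u$ is trapped and $\|u\|_{X((-T_-,0])}<\infty$.
\end{proposition}

Throughout this section $u$ is such a solution.

\subsection{Compactness}\label{S:cpt}
We use the profile decomposition for radial sequences in $L^2$ \cite[\S7]{TVZ}, applied to $|\nabla|f_n$. It states that a bounded sequence $f_n\in\HH$ has a subsequence for which
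\[
f_n=\sum_{j\le l}\big(e^{it_n^j\Delta}\phi^j\big)_{\lambda_n^j}+r_n^l,\qquad
\|f_n\|^2=\sum_{j\le l}\|\phi^j\|^2+\|r_n^l\|^2+o_n(1)
\]
for every $l$. For each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\infty$. For $j\ne k$,
\begin{equation}\label{orth}
\frac{\lambda_n^j}{\lambda_n^k}+\frac{\lambda_n^k}{\lambda_n^j}+\frac{|(\lambda_n^j)^2t_n^j-(\lambda_n^k)^2t_n^k|}{\lambda_n^j\lambda_n^k}\to\infty .
\end{equation}
Finally, $|\nabla|e^{it\Delta}r_n^l$ tends to zero in $L^{2(d+2)/d}_{t,x}$ as $n\to\infty$ and then $l\to\infty$. Since $2(d+2)/d<3$, interpolation with $L^\infty_tL^2_x$ gives
\begin{equation}\label{small}
\lim_{l\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}r_n^l\|_{X(\R)}=0 .
\end{equation}

\begin{lemma}\label{compact}
The closure $\CC$ of $\{u(t)_{1/\lambda(t)}:0\le t<T_+\}$ is a compact subset of $\EE$.
\end{lemma}

\begin{proof}
By the continuity of the scale, it suffices to show that for $s_n\to T_+$ a subsequence of $f_n=u(s_n)$ converges after rescaling. Decompose $f_n$ as above. Let $U^j$ be the solution with $\|U^j(t_n^j)-e^{it_n^j\Delta}\phi^j\|\to0$, and put $\psi_n^j=(f_n)_{1/\lambda_n^j}-e^{it_n^j\Delta}\phi^j$. By \eqref{orth} and \eqref{small}, $e^{-it_n^j\Delta}\psi_n^j\wto0$. Therefore
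\begin{equation}\label{dec}
\|\phi^j\|^2+\|\psi_n^j\|^2\le G+o(1),\qquad E(U^j)+E(\psi_n^j)=E(W)+o(1).
\end{equation}
Here $P$ splits for the following reason. If $t_n^j\to\pm\infty$, then $e^{it_n^j\Delta}\phi^j\to0$ in $L^p$. If $t_n^j\equiv0$, Rellich's theorem gives $\phi^j\overline{\psi_n^j}\to0$ in $L^{p/2}$ and $\int\Phi_{\phi^j}|\psi_n^j|^2\to0$.

Suppose that $\psi_n^j\to0$ along a subsequence, for some $j$. If $t_n^j\to+\infty$, then $e^{it\Delta}f_n\to0$ in $X([0,\infty))$, so $\|u\|_{X([s_n,T_+))}\to0$. If $t_n^j\to-\infty$, then likewise $\|u\|_{X([0,s_n])}\to0$. Both contradict our hypothesis. So $t_n^j\equiv0$, which is the desired convergence.

It remains to exclude that $\liminf_n\|\psi_n^j\|>0$ for every $j$. By \eqref{sharp} and \eqref{dec}, $E(\psi_n^j)\ge\frac14\|\psi_n^j\|^2-o(1)$. So in this case $E(U^j)<E(W)$ and $\|\phi^j\|<\|W\|$, and $U^j\in X(\R)$ by Theorem~\ref{below}. For large $j$ we have $\|U^j\|_X\lesssim\|\phi^j\|$, so $\sum_j\|U^j\|_X^3<\infty$. Set
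\[
U_n^j(t)=U^j\big(t_n^j+(\lambda_n^j)^{-2}t\big)_{\lambda_n^j},\qquad y_n^j(t)=\|U_n^j(t)\|_Y,\qquad S_n^l=\sum_{j\le l}U_n^j+e^{it\Delta}r_n^l .
\]
Each $y_n^j$ is a translate and norm-preserving dilate of a fixed function in $L^3(\R)$. Approximating these functions by elements of $C_c(\R)$, we see from \eqref{orth} that $y_n^jy_n^k\to0$ in $L^{3/2}(\R)$ for $j\ne k$. Expand $(\sum_jy_n^j)^3$ and use \eqref{tri} and \eqref{small}. We find that $\limsup_n\|S_n^l\|_{X(\R)}$ is bounded uniformly in $l$, and that
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\Big\|N(S_n^l)-\sum_{j\le l}N(U_n^j)\Big\|_{L^1(\R;\HH)}=0 .
\]
Also $\|S_n^l(0)-f_n\|\to0$. Lemma~\ref{stab} now gives $u\in X(\R)$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{sub}}
Apply \eqref{half} on $\CC\cap\{\delta\le\delta_2\}$, and the uniform convergence $A_R\to0$ on the rest of $\CC$. This gives a constant $C_2$ such that
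\begin{equation}\label{mono}
\frac d{dt}M_R(u(t))\ge\tfrac12\delta(t)\qquad\text{if }t\ge0,\quad R\ge C_2\lambda(t).
\end{equation}
Since $\delta\le G$, it follows from \eqref{Mbound} that
\begin{equation}\label{int}
\int_0^T\delta\le C_3\max_{[0,T]}\lambda^2,\qquad0<T<T_+ .
\end{equation}

\textbf{Step 1: The scale is bounded.} If not, there are times $s_n$ with $\ell_n=\lambda(s_n)=\max_{[0,s_n]}\lambda\to\infty$. As $\CC$ is compact and $0\notin\CC$, there is $c>0$ such that $m_B\ge c$ on $\CC$ for all large $B$. Moreover,
\[
\omega(B)=\sup_{f\in\CC}\frac{\|f/|x|\|_{L^2(|x|\ge B)}}{\|f\|}\longrightarrow0\qquad\text{as }B\to\infty .
\]
By \eqref{flux} with $\ell=B\ell_n$, and by \eqref{int},
\[
c\,\ell_n^2\le m_{B\ell_n}(u(s_n))\le m_{B\ell_n}(u_0)+CC_3\,\omega(B)\,\ell_n^2 .
\]
Since $u_0/|x|\in L^2$, dominated convergence gives $m_\ell(u_0)=o(\ell^2)$ as $\ell\to\infty$. Divide by $\ell_n^2$, and let $n\to\infty$ and then $B\to\infty$. This gives $c\le0$, a contradiction.

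\textbf{Step 2: Trapping.} By Step 1 and \eqref{int}, $\int_0^{T_+}\delta<\infty$. Let $s_n\to T_+$. By compactness and Step 1, along a subsequence either $\lambda(s_n)\to0$ and $u(s_n)\wto0$, or $u(s_n)$ converges in $\HH$. Lemma~\ref{mass}(a) excludes the first case. In the second case the data $u(s_n)$ have a common existence time, so $T_+=\infty$. By Lemma~\ref{mass}(b), $u$ is trapped.

\textbf{Step 3: Negative times.} Suppose that also $\|u\|_{X((-T_-,0])}=\infty$. Steps 1 and 2 then apply to $\overline{u(-t)}$ as well. Thus $I=\R$, $\lambda$ is bounded on $\R$, and $\delta(t)\to0$ as $t\to\pm\infty$. For large $R$, \eqref{mono} shows that $M_R(u(t))$ is strictly increasing on $\R$. By \eqref{Mbound} it tends to zero at both ends, which is impossible. \qed

\medskip
Since $W^-(t)\to W$, the norm of $W^-$ in $X([0,\infty))$ is infinite. By Proposition~\ref{sub}, $W^-$ is global and scatters backward. This completes the proof of Theorem~\ref{special}.

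\section{Uniqueness and classification}\label{S:uni}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Two trapped solutions that are both subcritical, or both supercritical, coincide up to scaling, phase rotation and time translation.
\end{proposition}

\begin{proof}
By Corollary~\ref{expo} and symmetry, we may assume that the two solutions $u=W+h$ and $\tilde u=W+\tilde h$ converge exponentially to $W$. The functions $K(u(t))$ and $K(\tilde u(t))$ are continuous, have the same strict sign, and tend to zero. So they take a common value at arbitrarily late times. Given $\eps\in(0,1)$, we can therefore translate each solution in time so that
\begin{equation}\label{norm}
K(u(0))=K(\tilde u(0)),\qquad\|h(t)\|+\|\tilde h(t)\|\le\eps e^{-ct}\quad(t\ge0).
\end{equation}
The constants below may depend on $c$, but not on $\eps$. Put
\[
w=u-\tilde u,\qquad D=\sup_{t\ge0}\|w(t)\|,\qquad\alpha(t)=(w(t),W),\qquad\rho(t)=\sqrt\eps\,De^{-ct/2}.
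\]
We assume $D>0$ and prove that $D\lesssim\sqrt\eps\,D$, which is absurd for small $\eps$.

\textbf{Step 1: The linearized energy.} We have $i\partial_tw=Lw-g$, where $g=N(u)-N(\tilde u)-N'(W)w$. Each term of $g$ is a value of $\mathcal T$ with one entry $w$ and another entry $h$ or $\tilde h$. By Lemma~\ref{stab}, on $[t,t+1]$ the $X$ norms of $h$ and $\tilde h$ are $O(\eps e^{-ct})$, and that of $w$ is $O(D)$. So \eqref{tri} gives
\[
\|g\|_{L^1([t,t+1];\HH)}\lesssim\eps De^{-ct}.
\]
Next,
\[
\frac d{dt}\langle Lw,w\rangle=2\langle Lw,ig\rangle .
\]
To justify this, mollify the equation in time. Then $\partial_tw$ and $g$ take values in $\HH$, hence so does $Lw$, and $\langle Lw,iLw\rangle=0$. The identity passes to the limit because $w\in C_t\HH$ and $g\in L^1_{\rm loc}\HH$.

Integrating from $t$ to $\infty$ gives $|\langle Lw,w\rangle|\lesssim\rho^2$. By Proposition~\ref{coer}, $w^\perp=w-\Pi w$ satisfies
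\begin{equation}\label{perp}
\|w^\perp\|\le C_4(|\alpha|+\rho),\qquad C_4=C_4(d,c).
\end{equation}

\textbf{Step 2: The virial of the difference.} Fix $R$ with $\|A_R'(W)\|\le1/C_4$, and let $\beta=M_R(\tilde u)-M_R(u)$. If $F$ is a polynomial map on $\HH$ that vanishes on $\MM$, then $F'(W)\Pi=0$. So by \eqref{norm},
\[
F(u)-F(\tilde u)=F'(W)w^\perp+O(\rho).
\]
We apply this to $E'$, $M_R$, $K$ and $A_R$, noting that $K'(W)w^\perp=-2\alpha$. With \eqref{virial}, \eqref{star} and \eqref{perp}, we obtain
\begin{equation}\label{ode}
\|\partial_tw\|_{\dot H^{-1}}+|\alpha'|+|\beta|\lesssim|\alpha|+\rho,\qquad|\beta'-2\alpha|\le|\alpha|+C\rho .
\end{equation}
The first condition in \eqref{norm} gives $|\alpha(0)|\lesssim\rho(0)$, and hence $|\beta(0)|\lesssim\rho(0)$.

Since $\alpha$ may change sign, we multiply $\beta$ by the smoothed sign $\sigma=\alpha/\sqrt{\alpha^2+\rho^2}$. It satisfies $|\sigma|\le1$ and $\sigma\alpha\ge|\alpha|-\rho$. By \eqref{ode},
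\[
|\sigma'|=\frac{\rho\,|\alpha'\rho-\alpha\rho'|}{(\alpha^2+\rho^2)^{3/2}}\lesssim\frac{\rho^2}{\alpha^2+\rho^2}.
\]
Therefore $|\sigma'\beta|\lesssim\rho$ and $\sigma\beta'\ge|\alpha|-C\rho$, so that
\[
(\sigma\beta)'\ge|\alpha|-C\rho .
\]
As $\beta(t)\to0$ for $t\to\infty$, integration gives
\begin{equation}\label{L1}
\int_0^\infty|\alpha|\lesssim\rho(0)+\int_0^\infty\rho\lesssim\sqrt\eps\,D .
\end{equation}

\textbf{Step 3: Conclusion.} Since $w(t)\to0$ in $\HH$, the bounds \eqref{star}, \eqref{ode} and \eqref{L1} give
\[
|w(t)|_*\lesssim\int_t^\infty\|\partial_tw\|_{\dot H^{-1}}\lesssim\sqrt\eps\,D .
\]
By \eqref{perp}, $\|w(t)\|\lesssim|w(t)|_*+\rho(t)\lesssim\sqrt\eps\,D$ for all $t\ge0$, as claimed. Hence $D=0$ for small $\eps$, and $u=\tilde u$ by uniqueness for the Cauchy problem.
\end{proof}

\subsection{Proof of Theorem \ref{class}}
Part (b) was proved after Lemma~\ref{near}.

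For (a), the solution is subcritical by \eqref{onE}. If $\|u\|_{X(I)}<\infty$, then $I=\R$ and $\|u\|_{Z(\R)}<\infty$. Otherwise, after a time reversal if needed, $\|u\|_{X([0,T_+))}=\infty$. Then $u$ is trapped by Proposition~\ref{sub}, and equals $W^-$ up to symmetries by Proposition~\ref{unique}. As $W^-$ is global, again $I=\R$.

For (c), suppose that $I$ is unbounded. After a time reversal if needed, $T_+=\infty$. Then $u$ is trapped by Proposition~\ref{sup}, and equals $W^+$ up to symmetries by Proposition~\ref{unique}. \qed

\appendix

\section{Coercivity of the linearized energy}\label{S:app}

We prove Proposition~\ref{coer}. First let $h=h_1+ih_2$ be orthogonal in $\HH$ to $W$, $iW$ and $\widetilde W$. Put $\widetilde P(f)=G\|f\|_p^4/\|W\|_p^4$. By \eqref{sharp}, $P\le\widetilde P$, with equality at $W$. So along the line $W+sh$, the second derivative of $P$ at $s=0$ is at most that of $\widetilde P$.

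The function $\Phi_W$ is a multiple of $W^{p-2}$, and $\int\Phi_WW^2=G$. Hence $\Phi_W=GW^{p-2}/\|W\|_p^p$. The first derivative of $\|W+sh\|_p^p$ at $s=0$ is a multiple of $(h,W)=0$. Therefore
\[
\frac{d^2}{ds^2}\Big|_{s=0}\widetilde P(W+sh)=4\int\Phi_W\big((p-1)h_1^2+h_2^2\big).
\]
Let $\mu>p-1$ be the third eigenvalue in (G3). Since $h_1\perp W,\widetilde W$ and $h_2\perp W$,
\begin{align*}
\langle Lh,h\rangle&\ge\|h_1\|^2-(p-1)\int\Phi_Wh_1^2+\|h_2\|^2-\int\Phi_Wh_2^2\\
&\ge\Big(1-\frac{p-1}\mu\Big)\|h_1\|^2+\Big(1-\frac1{p-1}\Big)\|h_2\|^2\gtrsim\|h\|^2 .
\end{align*}

For general $h$, write $h=\gamma W+\Pi h+h_0$, where $\gamma=(h,W)/G$ and $h_0$ is orthogonal to $W$, $iW$ and $\widetilde W$. We have $L\Pi=0$ because $E'$ vanishes on $\MM$, and $LW=2\Delta W$ because $N$ is cubic. Thus $\langle Lh,h\rangle=\langle Lh_0,h_0\rangle-2G\gamma^2$, and
\[
\|h-\Pi h\|^2=G\gamma^2+\|h_0\|^2\lesssim|\langle Lh,h\rangle|+\gamma^2 .
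\]
This is the asserted estimate. \qed

\end{document}
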